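\documentclass[11pt, a4paper]{article}
\usepackage[margin=.8in]{geometry}
\usepackage{amsthm,amsmath,amssymb,mathtools,enumitem,booktabs,algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Topt}{\mathsf{T}_n}
\DeclarePairedDelimiter\ceil{\lceil}{\rceil}
\DeclarePairedDelimiter\floor{\lfloor}{\rfloor}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\KL}{KL}

\title{Optimal running times for minimax monotonicity testing}
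\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For large samples, it matters how much of the data a statistically optimal test has to inspect. We study this question for testing the monotonicity of a regression function of H\"older smoothness $\beta\in(0,2]$ from $n$ observations. Li, Liu and Munk gave minimax optimal tests that stop in sublinear time on many alternatives. Their worst-case bounds are $n(\log n)^2$ for known $\beta$ and $n^{9/5}(\log n)^{6/5}$ for unknown $\beta$. We show that the optimal worst-case running time is of order $n/\log n$ for known $\beta$, and of order $n\log\log n/\log n$ for unknown $\beta$. Minimax optimality can thus be attained in sublinear time on every input. If detectable violations occupy a fraction $\epsilon$ of the domain, the optimal time for known $\beta$ is of order $\epsilon^{-1}(n/\log n)^{2\beta/(2\beta+1)}$. Adaptation costs at most a further factor $\log n$, with no self-similarity assumption, and this factor cannot be reduced in general. The upper bounds are attained by rank tests with finite-sample level over all monotone functions. The adaptive test needs only the data and the level, and it rejects any fixed H\"older alternative in a number of steps independent of $n$. The lower bounds hold for all sequential randomized algorithms.
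\end{abstract}

\section{Introduction}
Monotonicity is one of the most common shape assumptions in regression, and it should be tested before an analysis relies on it. The smallest violations that can be detected are well understood. Much less is known about the amount of computation, or the number of observations, that their detection requires.

We work with the regression model
\begin{equation}\label{model}
Y_i=f(x_i)+\xi_i,\qquad x_i=i/n,\quad i\in[n]\coloneqq\{1,\dots,n\},
\end{equation}
where the $\xi_i$ are independent $\mathcal N(0,\sigma^2)$ variables. For $\beta\in(0,2]$ put $s=\ceil{\beta}-1\in\{0,1\}$. The H\"older class of order $\beta$ and radius $L$ is
\[
\Sigma(\beta,L)=\bigl\{f:[0,1]\to\R \bigm| |f^{(s)}(x)-f^{(s)}(y)|\le L|x-y|^{\beta-s}\text{ for all }x,y\bigr\}.
\]
Our null hypothesis is the set $\cM$ of all nondecreasing functions on $[0,1]$, smooth or not. The alternatives are
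\[
\cF_\beta(\gamma)=
\begin{cases}
\{f\in\Sigma(\beta,L)\mid \max_{u\le v}(f(u)-f(v))\ge\gamma\},&\beta\in(0,1],\\
\{f\in\Sigma(\beta,L)\mid \min_x f'(x)\le-\gamma\},&\beta\in(1,2].
\end{cases}
\]
The minimax separation rate is $\gamma\asymp\Delta_{\beta,n}$, where
\[
\Delta_{\beta,n}=h_{\beta,n}^{\beta-s},\qquad h_{\beta,n}=\Bigl(\frac{\log n}{n}\Bigr)^{1/(2\beta+1)}.
\]
In particular, for a small constant $c>0$, no test has asymptotic power above its level uniformly over $\cF_\beta(c\Delta_{\beta,n})$; see \cite[Theorem~2.3]{LLM} and \cite{DS,ABD}.

\subsection{Related work}
Rate-optimal monotonicity tests, for various ranges of $\beta$, are due to Ghosal, Sen and van der Vaart \cite{GSV}, D\"umbgen and Spokoiny \cite{DS}, Baraud, Huet and Laurent \cite{BHL}, Akakpo, Balabdaoui and Durot \cite{ABD} and Chetverikov \cite{Che}. The first of these is based on signs of differences of observations, as ours are. Multiscale statistics can often be evaluated in nearly linear time by thinning the system of intervals \cite{ADH,CW}, but such methods still read all the data.

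The closest work is that of Li, Liu and Munk \cite{LLM}. Their test FOMT compares local polynomial estimates at sparse random pairs of points and stops at the first significant violation. It is minimax optimal for known $\beta\in(0,2]$, and its running time decreases with the fraction of the domain on which monotonicity fails. They also give a faster variant S-FOMT for $\beta>1$, and an adaptive variant A-FOMT, which is as fast as FOMT under a self-similarity condition on $f$. They prove no lower bound on the running time.

For noiseless sequences, testing monotonicity by binary search goes back to the spot-checkers of Erg\"un et al.\ \cite{EKK}, which make $O(\epsilon^{-1}\log n)$ queries. The factor $\log n$ can be replaced by the logarithm of the number of distinct values \cite{PRV}, but a logarithmic factor is needed in general \cite{Bel}. With noise but without an order structure, a coin of bias $\delta$ can be found with $O(\epsilon^{-1}\delta^{-2})$ flips when a fraction $\epsilon$ of all coins have that bias \cite{CK}. Jamieson, Haas and Recht \cite{JHR} adapt to unknown $\epsilon$ and $\delta$ up to logarithmic factors, and our schedule in Section~\ref{s:adapt} is a weighted form of their doubling scheme. We also use the median elimination algorithm \cite{EMM}, and the principle of screening cheaply before measuring accurately, familiar from distilled sensing \cite{HCN}.

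\subsection{Our contribution}
We measure the extent of a violation as in \cite{LLM}. Let $\lambda$ denote Lebesgue measure.

\begin{definition}[$\gamma$-exceedance fraction \cite{LLM}]
For $\gamma>0$, and for $f$ continuous or continuously differentiable, respectively, let
\[
\varepsilon_{0,\gamma}(f)=\inf_{g\in\cM}\lambda\{|f-g|>\gamma\},\qquad
\varepsilon_{1,\gamma}(f)=\lambda\{f'\le-\gamma\}.
\]
For $\epsilon>0$ put $\cG_\beta(\gamma,\epsilon)=\{f\in\Sigma(\beta,L)\mid\varepsilon_{s,\gamma}(f)\ge\epsilon\}$.
\end{definition}

We have $\cG_\beta(\gamma,\epsilon)\subseteq\cF_\beta(\gamma)$; for $s=0$, take $g$ to be the running maximum of $f$. A \emph{step} of an algorithm is the reading of one observation, one elementary operation on real numbers, or the generation of one uniform random number. We fix a level $\alpha\in(0,1/2)$.

\begin{definition}[Optimal running time]
For a class $\cG$ of alternatives, $\Topt(\cG)$ is the least $T$ for which some randomized algorithm always halts within $T$ steps, rejects with probability at most $\alpha$ for every $f\in\cM$, and rejects with probability at least $1-\alpha$ for every $f\in\cG$.
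\end{definition}

We introduce the \emph{Bisection Rank Test} (BRT) and an adaptive version, A-BRT. With a sufficiently large constant $C$, our results are as follows; see also Table~\ref{tab}.
\begin{enumerate}[label=\roman*.]
\item \emph{Minimax optimality.} Both tests have level $\alpha$ on $\cM$ in finite samples, and power at least $1-\alpha$ on $\cF_\beta(C\Delta_{\beta,n})$. A-BRT uses none of $\beta$, $L$ and $\sigma$.
\item \emph{Optimal running time.} For known $\beta$ and $h_{\beta,n}\le\epsilon\le1/12$,
\[
\Topt\bigl(\cG_\beta(C\Delta_{\beta,n},\epsilon)\bigr)\asymp\frac1\epsilon\Bigl(\frac n{\log n}\Bigr)^{\frac{2\beta}{2\beta+1}},
\qquad
\Topt\bigl(\cF_\beta(C\Delta_{\beta,n})\bigr)\asymp\frac n{\log n}.
\]
BRT attains these bounds without knowing $\epsilon$. We obtain matching bounds for separations larger than $\Delta_{\beta,n}$ as well.
\item \emph{The cost of adaptation.} For any $0<\beta_1<\beta_2\le2$,
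\[
\Topt\Bigl(\bigcup_{\beta\in[\beta_1,\beta_2]}\cF_\beta(C\Delta_{\beta,n})\Bigr)\asymp\frac{n\log\log n}{\log n}.
\]
If the exceedance fraction is at least $m\,h_{\beta,n}$, the optimal time is of order $n/(m\log n)$ for known $\beta$. For unknown $\beta$ it is of order $n\min\{1/m,\log\log n/\log n\}$, provided that $m\le(\log n)^{1-\eta}$ for a fixed $\eta>0$, or $m\ge(\log n)^2$ (Theorem~\ref{t:price}). A-BRT attains these bounds without self-similarity.
\end{enumerate}
For the remaining values of $m$, our bounds for unknown $\beta$ differ by a factor of at most $(\log\log n)^2$, and we leave the exact order open. The results concern rates. Our constants are large, and $C$ is not the separation constant of \cite{LLM}.

\begin{table}[ht]
\caption{Running times up to constants. Here $\epsilon\gtrsim h_{\beta,n}$ is the exceedance fraction at a threshold of order $\Delta_{\beta,n}$, and $E_n=\epsilon^{-1}(n/\log n)^{2\beta/(2\beta+1)}$.}\label{tab}
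\centering\small
\begin{tabular}{llll}
\toprule
Method & Smoothness & Time to rejection & Worst case\\
\midrule
FOMT \cite{LLM} & known, $\beta\in(0,2]$ & $E_n(\log n)^3$ & $n(\log n)^2$\\
S-FOMT \cite{LLM} & known, $\beta\in(1,2]$ & $E_n\log n$ & $n$\\
BRT & known, $\beta\in(0,2]$ & $E_n$ & $n/\log n$\\
\midrule
A-FOMT \cite{LLM} & unknown & $\epsilon^{-1}n^{4/5}(\log n)^{11/5}$ & $n^{9/5}(\log n)^{6/5}$\\
A-FOMT \cite{LLM} & unknown, $f$ self-similar & $E_n(\log n)^3$ & $n^{9/5}(\log n)^{6/5}$\\
A-BRT & unknown & $E_n\log n$ & $n\log\log n/\log n$\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Outline and notation}
Section~\ref{s:basic} defines BRT and states its statistical guarantees. Section~\ref{s:comp} gives its running time and the matching lower bound. Section~\ref{s:adapt} treats unknown smoothness. All proofs are in the appendix.

We assume $n\ge16$ and put $\kappa=\sqrt{8\log(n/\alpha)}$. Unless stated otherwise, the constants in $O(\cdot)$, $\lesssim$ and $\asymp$ depend only on $L$, $\sigma$ and $\alpha$. The length of an interval $I$ is $|I|$. The dyadic intervals of level $k$ are $[(j-1)2^{-k},j2^{-k}]$, $j\in[2^k]$. The parent of a dyadic interval $I$ is $\hat I$, with the convention that $[0,1]$ is its own parent. It is convenient to index separations by a length $h\in(0,1]$, so we write
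\[
\gamma_\beta(h)=8Lh^{\beta-s},\qquad \epsilon_h(f)=\max\{\varepsilon_{s,\gamma_\beta(h)}(f),\,h\}.
\]

\section{The basic testing procedure for known \texorpdfstring{$(\beta,L)$}{(beta,L)}}\label{s:basic}
The tests work with the centred ranks
\[
\rho_i=\frac1n\sum_{j=1}^n\sign(Y_i-Y_j),\qquad
\rho(B)=\frac1{|B|}\int_B\rho_{\ceil{nx}}\,dx\quad\text{for an interval }B\subseteq[0,1].
\]
These are sampled rather than computed. A \emph{draw from $B$} is the value $\sign(Y_{\ceil{nU}}-Y_J)$, where $U$ is uniform on $B$ and $J$ is uniform on $[n]$, both freshly generated. A draw takes $O(1)$ steps. Given the data, draws are independent, lie in $[-1,1]$ and have mean $\rho(B)$.

For a resolution $\delta\in(0,1]$ let $b=b(\delta)=64\kappa^2/(n\delta^2)$. If $b\le1$, define
\[
B_u=[(1-b)u,\ (1-b)u+b],\qquad \mu(u)=\rho(B_u),\qquad u\in[0,1].
\]
Then $u\in B_u$ and $\mu$ is continuous. For $u\le v$, an \emph{increment over $[u,v]$} is a draw from $B_v$ minus a draw from $B_u$. Given the data, its mean is $D[u,v]=\mu(v)-\mu(u)$. We call $[u,v]$ a \emph{descent} if $D[u,v]\le-\delta$.

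The main task is to produce candidates for descents cheaply. A spot-checker would compare a random point with logarithmically many others, at a cost of order $\delta^{-2}$ each. Algorithm~\ref{a:probe} avoids this logarithm. It moves down the dyadic tree, leaves an interval as soon as $\mu$ is seen to rise across it, and halts when no rise is confirmed. Its expected cost is $O(\delta^{-2})$ for every data set.

\begin{algorithm}[ht]
\caption{$\textsc{Probe}(\delta)$}\label{a:probe}
\begin{algorithmic}[1]
\State $I\gets[0,1]$, $i\gets0$, $N\gets\ceil{\delta^{-2}}$
\Loop
\State Add up increments over $I$ until their sum is at least $9/\delta$ or $N$ have been taken\label{ln:screen}
\If{the sum is below $9/\delta$} \Comment{$I$ is \emph{doubtful}}
\State $i\gets i+1$
\State Generate $X\sim\mathrm{Unif}(\hat I)$ and record the two intervals joining $X$ to an endpoint of $I$
\If{the average of $16iN$ new increments over $I$ is at most $2\delta$} halt\label{ln:halt}
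\EndIf
\EndIf
\State Replace $I$ by one of its two halves, chosen by a fair coin
\EndLoop
\end{algorithmic}
\end{algorithm}

For an integer $\ell\ge1$, the procedure $\textsc{Round}(\delta,\ell)$ does nothing if $b(\delta)>1$. Otherwise it has three parts, in which $C_0=2\cdot10^6$.
\begin{enumerate}[label=\roman*.]
\item \emph{Search.} Run $\ell$ independent probes. End the round without rejecting if together they try to take more than $8C_0\ell\delta^{-2}$ increments.
\item \emph{Selection.} Use median elimination to select a recorded interval whose value of $D$ is, with probability at least $7/8$, within $\delta/4$ of the smallest one.
\item \emph{Confirmation.} Average $\ceil{128\delta^{-2}(\ell+\log(8/\alpha))}$ new increments over the selected interval. Reject if the average is at most $-\delta/2$.
\end{enumerate}
The second part uses the following theorem of Even-Dar, Mannor and Mansour \cite{EMM}. Given sampling access to $k$ distributions on a fixed bounded interval, median elimination takes $O(k\delta^{-2})$ samples, and with probability at least $7/8$ it returns a distribution whose mean is within $\delta/4$ of the best. With linear-time median selection it also takes $O(k\delta^{-2})$ steps.

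Finally, put $c_0=e^{-L^2/\sigma^2}/(\sigma\sqrt\pi)$ and $c_1=c_0L/32<1$. For $h\in(0,1]$, the test BRT, denoted by $\Phi_h$, runs
\[
\textsc{Round}(c_1h^\beta/6,\ \ell)\qquad\text{for }\ell=1,2,4,\dots,\quad\text{as long as }\ell\le544/(\alpha h).
\]
It returns $\Phi_h=1$ as soon as a round rejects, and $\Phi_h=0$ if none does.

\begin{theorem}[Type I error]\label{t:level}
For all $n\ge16$ and $h\in(0,1]$, we have $\sup_{f\in\cM}\P_f(\Phi_h=1)\le\alpha$.
\end{theorem}

\begin{theorem}[Minimax optimality]\label{t:power}
There are constants $K\ge64$ and $n_0$, depending only on $L,\sigma,\alpha$, such that for all $n\ge n_0$, $\beta\in(0,2]$ and $h\in[Kh_{\beta,n},1]$,
\[
\inf_{f\in\cF_\beta(\gamma_\beta(h))}\P_f(\Phi_h=1)\ge1-\alpha .
\]
In particular, the choice $h=Kh_{\beta,n}$ gives power at least $1-\alpha$ on $\cF_\beta(C\Delta_{\beta,n})$ for every $C\ge8LK$.
\end{theorem}

Throughout, $K$ and $n_0$ are taken large enough for all our statements, and so that $Kh_{2,n}\le1$ for $n\ge n_0$.

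\begin{remark}
The type I error bounds in this paper hold for arbitrary i.i.d.\ errors. The bounds on power and time to rejection need only that $\xi_1-\xi_2$ has a density bounded below by some $c_0/2>0$ on $[-2L,2L]$. No moments are required.
\end{remark}

\section{Computational complexity analysis}\label{s:comp}
\subsection{Computational complexity of BRT}
\begin{theorem}[Computation]\label{t:time}
Let $n\ge n_0$, $\beta\in(0,2]$ and $h\in[Kh_{\beta,n},1]$.
\begin{enumerate}[label=(\roman*)]
\item On every input, $\Phi_h$ halts within $O(h^{-2\beta-1})$ steps. This is $O(n/\log n)$.
\item If $f\in\cF_\beta(\gamma_\beta(h))$, then with probability at least $1-\alpha$, $\Phi_h$ rejects within $O(h^{-2\beta}/\epsilon_h(f))$ steps.
\end{enumerate}
\end{theorem}

For $\beta\le1$, the bound in (ii) is $O(\epsilon^{-1}\gamma^{-2})$ on $\cG_\beta(\gamma,\epsilon)$. Up to a constant, this is the cost of finding a biased coin among fair ones \cite{CK}. The unknown monotone baseline therefore does not change the order of the running time.

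\subsection{Comparison with arbitrary tests}
Our lower bounds count only the observations read, and they use the level only at $f\equiv0$. They remain valid if all other computation is free, if $\sigma$ is known, and if the null hypothesis is reduced to $\cM\cap\Sigma(\beta,L)$ as in \cite{LLM}.

\begin{theorem}[Lower bound]\label{t:lower}
For every $\beta\in(0,2]$ there are $c,h_0>0$, depending only on $\beta,L,\sigma,\alpha$, such that for all $n$, $h\in(0,h_0]$ and $\epsilon\in(0,1/12]$,
\[
\Topt\bigl(\cG_\beta(\gamma_\beta(h),\epsilon)\bigr)\ge \frac{c\,h^{-2\beta}}{\max\{\epsilon,h\}}.
\]
\end{theorem}

Stopping $\Phi_h$ after the number of steps in Theorem~\ref{t:time}(ii) gives a matching upper bound whenever $h\ge Kh_{\beta,n}$. Solving $\gamma_\beta(h)=C\Delta_{\beta,n}$ for $h$ yields the following.

\begin{corollary}\label{c:known}
Fix $\beta\in(0,2]$ and $C\ge8LK$. For large $n$, uniformly in $\epsilon\in[h_{\beta,n},1/12]$,
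\[
\Topt\bigl(\cG_\beta(C\Delta_{\beta,n},\epsilon)\bigr)\asymp\frac1\epsilon\Bigl(\frac n{\log n}\Bigr)^{\frac{2\beta}{2\beta+1}}
\qquad\text{and}\qquad
\Topt\bigl(\cF_\beta(C\Delta_{\beta,n})\bigr)\asymp\frac n{\log n},
\]
with constants that may also depend on $\beta$ and $C$.
\end{corollary}

\section{Adaptivity}\label{s:adapt}
We now let $\beta$, $L$ and $\sigma$ be unknown, and write $t_n=n\log\log n/\log n$. Running BRT at all resolutions would multiply its worst-case time by $\log n$ and make it linear. To stay sublinear, we let all scales share one subsample.

\subsection{A multiscale scan in sublinear time}
Let $d=\floor{\log_2(n/\log n)}$. For $k\in[d]$ put $n_k=\min\{n2^{-k},n/\log n\}$ and $\tau_k=\kappa/\sqrt{n_k}$. A \emph{pair of level $k$} consists of two adjacent dyadic intervals $B,B'$ of level $k$, with $B$ on the left. The procedure \textsc{Scan} has two parts.
\begin{enumerate}[label=\roman*.]
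\item \emph{Screening.} Take $\ceil{\log\log n}$ draws from each dyadic interval of level $d$. Working up the tree, compute for each dyadic $B$ of level at most $d$ the average $\hat\rho(B)$ of the draws from its subintervals. Flag a pair of level $k$ if $\hat\rho(B)-\hat\rho(B')\ge8\tau_k$.
\item \emph{Confirmation.} For each flagged pair in turn, average $\ceil{n_k}$ new differences between a draw from $B$ and a draw from $B'$. Reject if the average is at least $4\tau_k$. Stop without rejecting if the total number of differences would exceed $3n/\log n$.
\end{enumerate}
This takes $O(t_n)$ steps on every input.

\subsection{Adaptive BRT}
For integers $j\ge0$ and $k\ge1$ define
\[
\ell_k=\ceil{2\log(k+1)},\qquad w_j=\min\{(j+1)^2,\log n\},\qquad d_{j,k}=4^k2^j\ell_kw_j .
\]
The test A-BRT, denoted by $\Phi_A$, runs $\textsc{Round}(2^{-k},2^j\ell_k)$ for all $(j,k)$ with $d_{j,k}\le t_n$, in increasing order of $\ceil{\log_2d_{j,k}}$. It then runs \textsc{Scan}. It returns $\Phi_A=1$ at the first rejection, and $\Phi_A=0$ if there is none.

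\begin{theorem}\label{t:adapt}
A-BRT depends only on the data and $\alpha$, and has the following properties.
\begin{enumerate}[label=(\roman*)]
\item For all $n\ge16$, we have $\sup_{f\in\cM}\P_f(\Phi_A=1)\le\alpha$.
\item On every input, it halts within $O(n\log\log n/\log n)$ steps.
\item Let $n\ge n_0$, $\beta\in(0,2]$, $h\in[Kh_{\beta,n},1]$, $f\in\cF_\beta(\gamma_\beta(h))$ and $\epsilon=\epsilon_h(f)$. With probability at least $1-\alpha$, it rejects within
\begin{equation}\label{e:adapt}
O\Bigl(h^{-2\beta}\Bigl[\frac1\epsilon\min\Bigl\{\log n,\ \log^2\frac e\epsilon\Bigr\}+\log\log\frac{16}h\Bigr]\Bigr)
\end{equation}
steps.
\end{enumerate}
\end{theorem}

With $h=Kh_{\beta,n}$, part (iii) gives minimax optimality simultaneously for all $\beta\in(0,2]$, together with the bound $E_n\log n$ in Table~\ref{tab}. A fixed $f\in\Sigma(\beta,L)\setminus\cM$ lies in $\cF_\beta(\gamma_\beta(h))$ for some fixed $h$. For such an $f$, the bound \eqref{e:adapt} stays bounded as $n\to\infty$, whereas the bounds in \cite{LLM} grow polynomially.

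\subsection{The cost of adaptation}
Fix $0<\beta_1<\beta_2\le2$ and $C\ge8LK$. For $m\ge1$ let
\[
\mathcal U_n(m)=\bigcup_{\beta\in[\beta_1,\beta_2]}\cG_\beta(C\Delta_{\beta,n},\,m\,h_{\beta,n}),\qquad
R_n(m)=n\min\Bigl\{\frac1m,\frac{\log\log n}{\log n}\Bigr\}.
\]
By Theorem~\ref{t:time}, each class in this union can be tested in time $O(n/(m\log n))$. The union is strictly harder.

\begin{theorem}[Optimality of A-BRT]\label{t:price}
Fix $0<\zeta<1/(2\beta_1+1)$ and $\eta\in(0,1)$. The following hold for large $n$, uniformly in $1\le m\le n^\zeta$, with constants that may also depend on $\beta_1,\beta_2,C,\zeta,\eta$.
\begin{enumerate}[label=(\roman*)]
\item If $m\le(\log n)^{1-\eta}$ or $m\ge(\log n)^2$, then $\Topt(\mathcal U_n(m))\asymp R_n(m)$.
\item For the other values of $m$, we have $R_n(m)/(\log\log n)^2\lesssim\Topt(\mathcal U_n(m))\lesssim R_n(m)$.
\item We have $\Topt\bigl(\bigcup_{\beta\in[\beta_1,\beta_2]}\cF_\beta(C\Delta_{\beta,n})\bigr)\asymp n\log\log n/\log n$.
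\end{enumerate}
\end{theorem}

Unknown smoothness thus leaves the separation rate unchanged but increases the running time. The increase is a factor $\log\log n$ for the narrowest violations, and a factor $\log n$ once $m\ge(\log n)^2$.

\appendix

\section{Properties of the rank averages}
Let $\psi(t)=\E\sign(t+\xi_1-\xi_2)$. This function is odd and nondecreasing, and $\psi'\ge c_0$ on $[-2L,2L]$. We have
\[
\bar\rho_i\coloneqq\E\rho_i=H(f(x_i)),\qquad\text{where}\quad H(t)=\frac1n\sum_{j=1}^n\psi(t-f(x_j)).
\]
So $\bar\rho_i$ is nondecreasing in $i$ when $f\in\cM$. Put $\bar\rho(B)=\E\rho(B)$, and let $\cE$ be the event
\[
|\rho(B)-\bar\rho(B)|\le\frac{\kappa}{\sqrt{n|B|}}\qquad\text{for all intervals }B\subseteq[0,1]\text{ with }|B|>0.
\]

\begin{lemma}\label{l:event}
For every $f$, we have $\P_f(\cE^c)\le\alpha/n$.
\end{lemma}
\begin{proof}
Let $A\subseteq[n]$ consist of $k$ consecutive indices. By antisymmetry,
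\[
\sum_{i\in A}\rho_i=\frac1n\sum_{i\in A}\sum_{j\notin A}\sign(Y_i-Y_j).
\]
Changing one observation changes this sum by at most $2(n-k)/n$ if its index is in $A$, and by at most $2k/n$ otherwise. The squares of these bounds add up to $4k(n-k)/n\le4k$. By the bounded differences inequality \cite{McD}, $|\sum_{i\in A}(\rho_i-\bar\rho_i)|\le\kappa\sqrt k$ except with probability $2(\alpha/n)^4$. Hence this holds for all such $A$ except with probability $n(n+1)(\alpha/n)^4\le\alpha/n$.

Let $S$ be the linear interpolation on $[0,n]$ of the partial sums of $\rho_i-\bar\rho_i$. Then $S(t)=\int_0^1S(\floor{t+z})\,dz$. On the event just described, Jensen's inequality gives, for $u<v$,
\[
|S(nv)-S(nu)|\le\kappa\int_0^1\sqrt{\floor{nv+z}-\floor{nu+z}}\,dz\le\kappa\sqrt{n(v-u)}.
\]
Divide by $n(v-u)$.
\end{proof}

The next lemma is the only place where the upper bounds use smoothness. Call a pair of points $u<v$ \emph{robust} if
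\[
\bar\rho_{\ceil{nx}}-\bar\rho_{\ceil{ny}}\ge c_1h^\beta\qquad\text{for all }x,y\in(0,1]\text{ with }|x-u|\le h/32,\ |y-v|\le h/32 .
\]

\begin{lemma}\label{l:robust}
Let $32/n\le h\le1$ and $f\in\cF_\beta(\gamma_\beta(h))$. If a measurable set $W$ contains a point of every robust pair, then $\lambda(W)\ge\epsilon_h(f)/8$. In particular, a robust pair exists.
\end{lemma}
\begin{proof}
Write $\gamma=\gamma_\beta(h)$. For $x,y$ as above, the design points $x^*=\ceil{nx}/n$ and $y^*=\ceil{ny}/n$ are within $h/16$ of $u$ and $v$, respectively. If the range of $f$ has length at most $2L$, then $H'\ge c_0$ on that range.

\emph{Case 1: $\beta\le1$.} The range has length at most $L$. If $u<v$ and $f(u)-f(v)\ge3Lh^\beta$, then $f(x^*)-f(y^*)\ge Lh^\beta$, so the pair is robust. Define
\[
g(x)=\sup\{f(u)\mid u\le x,\ u\notin W\},
\]
with the value $\min f$ if the set is empty. Then $g\in\cM$, and $0\le g-f\le3Lh^\beta\le\gamma$ outside $W$. Thus $\lambda(W)\ge\varepsilon_{0,\gamma}(f)$.

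Next take $u_0<v_0$ with $f(u_0)-f(v_0)\ge8Lh^\beta$, which forces $v_0-u_0\ge8h$. For $t\in[0,h]$ we have $f(u_0+t)-f(v_0-t)\ge6Lh^\beta$, so one of these two points lies in $W$. Thus $\lambda(W)\ge h$.

\emph{Case 2: $\beta>1$ and $\|f'\|_\infty\le2L$.} Divide $[0,1]$ into cells of length $t=1/\ceil{1/h}\in[h/2,h]$. The cells that meet the nonempty set $\{f'\le-\gamma\}$ have total length at least $\epsilon_h(f)/2$. On such a cell $[z,z+t]$ we have $f'\le-7Lh^{\beta-1}$. Let $u\in[z+t/8,z+3t/8]$ and $v=u+t/2$. Since $h/16\le t/8$, the points $x^*,y^*$ lie in the cell and $y^*-x^*\ge t/4\ge h/8$. Hence $f(x^*)-f(y^*)\ge7Lh^\beta/8$, and the pair is robust. So $W$ covers at least a quarter of each of these cells.

\emph{Case 3: $\beta>1$ and $\|f'\|_\infty>2L$.} The derivative is negative somewhere and varies by at most $L$. It follows that $\min f'<-2L$, and so $f'<-L$ everywhere. Let $u\le1/4$ and $v\ge3/4$. Then $y^*-x^*\ge1/4$ and $f(x^*)-f(y^*)\ge L/4$. In the identity
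\[
H(f(x^*))-H(f(y^*))=\frac1n\sum_{j=1}^n\bigl[\psi(f(x^*)-f(x_j))+\psi(f(x_j)-f(y^*))\bigr]
\]
every bracket is nonnegative. At least $n/4$ indices have $x_j\in[x^*,y^*]$. For these, both arguments are nonnegative and one is at least $L/8$. The right side is therefore at least $\psi(L/8)/4\ge c_1$. All such pairs are robust, so $\lambda(W)\ge1/4$.
\end{proof}

\section{Proofs of the upper bounds}
We write $\P^*$ and $\E^*$ for probability and expectation given the data. We use Hoeffding's inequality repeatedly in the following form. The average of $M$ independent variables in $[-2,2]$ deviates from its mean by at least $x$ in a given direction with probability at most $\exp(-Mx^2/8)$.

\subsection{One probe}
\begin{lemma}\label{l:probe}
Fix the data and $\delta\in(0,1]$ with $b(\delta)\le1$.
\begin{enumerate}[label=(\roman*)]
\item The expected number of increments taken by $\textsc{Probe}(\delta)$ is at most $C_0\delta^{-2}$.
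\item There is a measurable set $W\subseteq[0,1]$ such that $\mu(u)-\mu(v)\le5\delta$ for all $u<v$ outside $W$, and such that $\textsc{Probe}(\delta)$ records a descent with probability at least $\lambda(W)/8$.
\end{enumerate}
\end{lemma}
\begin{proof}
For a dyadic interval $I=[l,r]$ write $D(I)=D[l,r]$ and $c(I)=\delta/\max\{D(I),\delta\}\in[\delta/2,1]$. The following three facts hold conditionally on any history up to the arrival at $I$.
\begin{enumerate}[label=(\alph*)]
\item \emph{Line~\ref{ln:screen} takes at most $11\delta^{-2}c(I)$ increments in expectation, and $I$ is doubtful with probability at most $11c(I)$.}

Let $\tau\le N\le2\delta^{-2}$ be the number of these increments. Their sum is at most $9/\delta+2\le11/\delta$. If $D(I)>\delta$, Wald's identity gives $\E^*\tau\le11/(\delta D(I))$. If $D(I)\le\delta$, the bound is trivial. A doubtful interval has $\tau=N\ge\delta^{-2}$, so Markov's inequality gives the second claim.

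\item \emph{If $D(I)\le3\delta$, then $I$ is doubtful with probability at least $1/2$.}

The first $N$ partial sums have means at most $6/\delta$, and each increment has variance at most $2$. By Kolmogorov's inequality they reach $9/\delta$ with probability at most $2N\delta^2/9\le4/9$.

\item \emph{At its $i$th use, line~\ref{ln:halt} halts with probability at most $e^{-2i}$ if $D(I)\ge3\delta$, and with probability at least $1-e^{-2i}\ge1/2$ if $D(I)\le\delta$.}

This is Hoeffding's inequality.
\end{enumerate}

{\sc Part (i).} Call $I$ \emph{low} if $D(I)\le\delta$. Put $U(I)=16$ if $I$ is low, and $U(I)=20-c(I)$ otherwise. We claim that, given any history up to the arrival at $I$, the expected sum of $c$ over $I$ and all intervals visited later is at most $U(I)$. By monotone convergence it suffices to bound the sum over the next $k$ visits, which we do by induction on $k$. The case $k=0$ is trivial, and the induction step has three cases.
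\begin{itemize}
\item If $I$ is low, the probe halts there with probability at least $1/4$, by (b) and (c). The expected sum is at most $1+\frac34\cdot20=16$.
\item If $I$ is not low but has a low half, the expected sum is at most $c(I)+\frac12(16+20)\le20-c(I)$.
\item Otherwise neither of the halves $I_-,I_+$ is low. Since $D(I_-)+D(I_+)=D(I)$, convexity of $1/x$ gives $\frac12(c(I_-)+c(I_+))\ge2c(I)$. The expected sum is at most $c(I)+20-2c(I)$.
\end{itemize}
This proves the claim. Since $c\ge\delta/2$, the probe halts almost surely.

By (a), line~\ref{ln:screen} takes at most $220\delta^{-2}$ increments in total, in expectation. Let $R$ be the number of doubtful intervals. By (a) and the claim, $\E^*R\le220$, and after the $i$th doubtful interval the conditional expected number of further ones is again at most $220$. Hence
\[
\E^*\sum_{i=1}^Ri=\sum_{i\ge1}\E^*(R-i+1)_+\le221\sum_{i\ge1}\P^*(R\ge i)\le221\cdot220 .
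\]
The expected total is at most $(220+32\cdot221\cdot220)\delta^{-2}\le C_0\delta^{-2}$.

\medskip
{\sc Part (ii).} A \emph{leaf} is a maximal dyadic interval $I$ with $D(I)<3\delta$. Since $\mu$ is uniformly continuous, the leaves are finite in number and cover $[0,1]$. Their interiors are disjoint. For a leaf $I$, let $W_I$ be the closed set of $x\in\hat I$ for which one of the two intervals joining $x$ to an endpoint of $I$ is a descent. Let $W$ be the union of the $W_I$.

Let $x\notin W$ lie in a leaf $I$. We show that every dyadic interval $[l,r]\supseteq I$ satisfies
\begin{equation}\label{e:sandwich}
\mu(l)-\delta\le\mu(x)\le\mu(r)+\delta .
\end{equation}
For $I$ itself this follows from $x\notin W_I$. Suppose that $I$ lies in the right half $[p,r]$ of $[l,r]$ and that \eqref{e:sandwich} holds for $[p,r]$. Only the lower bound needs proof. The left half $[l,p]$ either is a leaf or has $D[l,p]\ge3\delta$. In the first case $x\notin W_{[l,p]}$ gives $\mu(l)-\delta\le\mu(x)$. In the second case $\mu(l)\le\mu(p)\le\mu(x)+\delta$. The argument for $I$ in the left half is symmetric, and \eqref{e:sandwich} follows by induction.

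Now let $u<v$ lie outside $W$. If they lie in a common leaf $I$, then $\mu(u)-\mu(v)\le D(I)+2\delta\le5\delta$. Otherwise choose a leaf for each, and let $p$ be the midpoint of the smallest dyadic interval containing both leaves. Applying \eqref{e:sandwich} to its halves gives $\mu(u)\le\mu(p)+\delta\le\mu(v)+2\delta$.

Finally, toss the coins in advance. They lead to a given leaf $I$ with probability $|I|$, and these events are disjoint for different leaves. All proper ancestors of $I$ have $D\ge3\delta$. By (c), given that the coins lead to $I$, the probe halts before $I$ with probability at most $\sum_{i\ge1}e^{-2i}<1/2$. By (b), $I$ is then doubtful with probability at least $1/2$. In that case $X\in W_I$ with probability at least $\lambda(W_I)/(2|I|)$. So a descent is recorded with probability at least $\sum_I\lambda(W_I)/8\ge\lambda(W)/8$.
\end{proof}

\subsection{Proofs for BRT}
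If $h\ge Kh_{\beta,n}$, then
\begin{equation}\label{e:h}
\frac{\log n}{nh}\le\frac{h^{2\beta}}K,\qquad h\ge\frac{K\log n}n,\qquad h^\beta\ge n^{-2/5}.
\end{equation}

\begin{proposition}\label{p:round}
The procedure $\textsc{Round}(\delta,\ell)$ has the following properties.
\begin{enumerate}[label=(\roman*)]
\item It always takes $O(\ell\delta^{-2})$ steps.
\item If $f\in\cM$, then on $\cE$ it rejects with $\P^*$-probability at most $\alpha e^{-\ell}/8$.
\item Let $K$ be large enough, $h\in[Kh_{\beta,n},1]$ and $f\in\cF_\beta(\gamma_\beta(h))$. If $c_1h^\beta/12\le\delta\le c_1h^\beta/6$ and $\ell\ge136/\epsilon_h(f)$, then on $\cE$ it rejects with $\P^*$-probability at least $1/2$.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) The search takes $O(1)$ steps per increment. Each doubtful interval uses at least $\delta^{-2}$ increments, so at most $16C_0\ell$ intervals are recorded. Selection and confirmation therefore take $O(\ell\delta^{-2})$ steps.

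(ii) By the choice of $b$, on $\cE$ we have
\begin{equation}\label{e:mu}
|\mu(u)-\bar\rho(B_u)|\le\delta/8\qquad\text{for all }u\in[0,1].
\end{equation}
For $f\in\cM$ the function $u\mapsto\bar\rho(B_u)$ is nondecreasing, so $D[u,v]\ge-\delta/4$ for all $u\le v$. By Hoeffding's inequality, the confirmation average deviates by $\delta/4$ in a given direction with probability at most $\alpha e^{-\ell}/8$.

(iii) By \eqref{e:h}, $b(\delta)\lesssim\log n/(nh^{2\beta})\le h/K$. Hence $b(\delta)\le h/32$ for large $K$. By \eqref{e:mu}, every robust pair has $\mu(u)-\mu(v)\ge c_1h^\beta-\delta/4>5\delta$. The set $W$ of Lemma~\ref{l:probe} thus contains a point of every robust pair, and Lemma~\ref{l:robust} gives $\lambda(W)\ge\epsilon_h(f)/8$.

Consider the $\ell$ probes run to completion. They record no descent with probability at most $e^{-\ell\epsilon_h(f)/64}\le1/8$. By Markov's inequality, they exceed the budget with probability at most $1/8$. Selection fails with probability at most $1/8$. If none of these events occurs, the selected interval has $D\le-3\delta/4$, and confirmation fails with probability at most $1/8$.
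\end{proof}

\begin{proof}[Proof of Theorems~\ref{t:level}, \ref{t:power} and \ref{t:time}]
By Lemma~\ref{l:event} and Proposition~\ref{p:round}(ii), the type I error is at most $\alpha/n+\sum_{\ell\ge1}\alpha e^{-\ell}/8\le\alpha$. The rounds up to a given $\ell$ take $O(\ell h^{-2\beta})$ steps together, which proves Theorem~\ref{t:time}(i).

Let $f\in\cF_\beta(\gamma_\beta(h))$ and $\epsilon=\epsilon_h(f)\ge h$. The interval $[136/\epsilon,544/(\alpha\epsilon)]$ contains at least $\log_2(2/\alpha)$ powers of two, and all of them are in the schedule of $\Phi_h$. The rounds are independent given the data. By Proposition~\ref{p:round}(iii), these rounds all fail to reject with probability at most $\alpha/n+\alpha/2\le\alpha$. This proves the power bound and Theorem~\ref{t:time}(ii). The last claim of Theorem~\ref{t:power} follows from $\gamma_\beta(Kh_{\beta,n})\le8LK\Delta_{\beta,n}$.
\end{proof}

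\subsection{Proofs for A-BRT}
\begin{proposition}\label{p:scan}
On $\cE$, the procedure \textsc{Scan} has the following properties.
\begin{enumerate}[label=(\roman*)]
\item If $f\in\cM$, it rejects with $\P^*$-probability at most $\alpha/n$.
\item Let $K$ and $n_0$ be large enough, $n\ge n_0$, $h\in[Kh_{\beta,n},1]$ and $f\in\cF_\beta(\gamma_\beta(h))$. Then it rejects with $\P^*$-probability at least $1-\alpha/2$.
\end{enumerate}
\end{proposition}
\begin{proof}
For a pair $(B,B')$ of level $k$ write $\nabla=\rho(B)-\rho(B')$. Its confirmation average deviates from $\nabla$ by $2\tau_k$ in a given direction with probability at most $e^{-\kappa^2/2}=(\alpha/n)^4$.

(i) On $\cE$, every pair has $\nabla\le2\tau_k$. There are fewer than $2^{d+1}\le n$ pairs, so a union bound applies.

(ii) We first show that some pair has $\nabla\ge10\tau_k$, where $k$ is its level. Suppose not. Let $V_k$ be the maximum of $\rho(B)-\rho(B')$ over dyadic intervals of level $k$ such that $B$ equals $B'$ or lies to its left. Then $V_0=0$, and we claim that
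\begin{equation}\label{e:chain}
V_k\le V_{k-1}+30\tau_k,\qquad k\in[d].
\end{equation}
The bound is clear for equal or adjacent intervals. Otherwise, replace $B$ by its right neighbour if it is a right half, and replace $B'$ by its left neighbour if it is a left half. This lowers $\rho(B)-\rho(B')$ by at most $20\tau_k$ and preserves the order. Now $B$ is a left half and $B'$ is a right half, so $\rho(B)\le\rho(\hat B)+5\tau_k$ and $\rho(B')\ge\rho(\hat B')-5\tau_k$. This proves \eqref{e:chain}.

Choose $k$ with $2^{-k}\in(h/64,h/32]$. By \eqref{e:h} and $K\ge64$, we have $k\le d$. Take intervals of level $k$ containing the two points of a robust pair, which exists by Lemma~\ref{l:robust}. On $\cE$ they give $V_k\ge c_1h^\beta-2\tau_k$. Since $\tau_i\le\kappa\sqrt{2^i/n}+\kappa\sqrt{\log n/n}$, we obtain
\[
c_1h^\beta\le32\sum_{i=1}^k\tau_i\lesssim\sqrt{\frac{\log n}{nh}}+\frac{(\log n)^2}{\sqrt n}
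\le h^\beta\Bigl(K^{-1/2}+\frac{(\log n)^2}{n^{1/10}}\Bigr).
\]
This is false for large $K$ and $n_0$.

Each screening average of level $k$ uses $M\ge n_k\log\log n/(2\log n)$ draws. Apply Hoeffding's inequality to the $2M$ draws of a pair. The difference $\hat\rho(B)-\hat\rho(B')$ deviates from $\nabla$ by $2\tau_k$ in a given direction with probability at most $\exp(-M\tau_k^2)\le(\log n)^{-4}$. So the pair found above is flagged except with probability $(\log n)^{-4}$.

Call a pair \emph{weak} if $\nabla<6\tau_k$. The expected number of differences needed to confirm all flagged weak pairs is at most
\[
(\log n)^{-4}\sum_{k=1}^d2^k\ceil{n_k}\lesssim n(\log n)^{-3}.
\]
This number is therefore at most $n/\log n$, except with probability $O((\log n)^{-2})$. When both events occur, \textsc{Scan} either rejects earlier or reaches the first flagged pair that is not weak. It completes the confirmation of that pair within the budget, since $\ceil{n_k}\le2n/\log n$. It then rejects except with probability $(\alpha/n)^4$. For $n\ge n_0$, the three failure probabilities add up to at most $\alpha/2$.
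\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:adapt}]
(i) We have $\sum_{j,k}e^{-2^j\ell_k}\le\sum_{k\ge1}\sum_{i\ge1}(k+1)^{-2i}=3/4$. By Lemma~\ref{l:event} and Propositions~\ref{p:round}(ii) and \ref{p:scan}(i), the type I error is at most $2\alpha/n+\alpha/8\le\alpha$.

(ii) Round $(j,k)$ takes $O(d_{j,k}/w_j)$ steps. Moreover $d_{j,k+1}\ge4d_{j,k}$, and only $j\le\log_2n$ occurs. The scheduled rounds with $d_{j,k}\le2^r$ thus take
\[
O\Bigl(2^r\sum_{0\le j\le\log_2n}\frac1{w_j}\Bigr)=O(2^r)
\]
steps together. Those with $\ceil{\log_2d_{j,k}}=r$ can be listed in $O(r^2)$ steps, which does not affect this bound. So a scheduled round $(j,k)$ is completed within $O(d_{j,k})$ steps from the start, and the whole test takes $O(t_n)$ steps.

(iii) Choose $k$ with $c_1h^\beta/12\le2^{-k}\le c_1h^\beta/6$. Then $4^k\lesssim h^{-2\beta}$ and $\ell_k\lesssim\log\log(16/h)$. Let $j_0$ be the least $j\ge0$ with $2^j\ell_k\ge136/\epsilon$, and put $j_1=j_0+\ceil{\log_2(2/\alpha)}$. If $j_0=0$, then $2^{j_1}w_{j_1}\lesssim1$. If $j_0>0$, then $2^{j_1}\ell_k\lesssim1/\epsilon$ and $w_{j_1}\lesssim\min\{\log n,\log^2(e/\epsilon)\}$. In both cases $d_{j_1,k}$ is bounded by \eqref{e:adapt}.

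If $d_{j_1,k}\le t_n$, the rounds $(j,k)$ with $j_0\le j\le j_1$ are all scheduled. By Proposition~\ref{p:round}(iii), the test rejects within $O(d_{j_1,k})$ steps except with probability $\alpha/n+\alpha/2$. If $d_{j_1,k}>t_n$, Proposition~\ref{p:scan}(ii) shows that it rejects within $O(t_n)=O(d_{j_1,k})$ steps, with the same bound on the failure probability.
\end{proof}

\section{Proofs of the lower bounds}
We may assume that an algorithm stores what it reads and never reads an observation twice. In this section $\P_f$ denotes the law of its transcript, including its internal randomness. Under $\P_0$, each newly read value is $\mathcal N(0,\sigma^2)$ given the past and its position, and
\begin{equation}\label{e:lr}
\frac{d\P_f}{d\P_0}=\exp\Bigl(\frac1{\sigma^2}\sum_{i\text{ read}}\bigl(f(x_i)Y_i-\tfrac12f(x_i)^2\bigr)\Bigr).
\end{equation}
We now take intervals to be open on the left, so that adjacent ones are disjoint. The \emph{bump} of height $a$ on $B=(z,z+w]$ is the function $g_B$ that equals $a\sin^2(\pi(x-z)/w)$ on $B$ and vanishes elsewhere.

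\begin{lemma}\label{l:bump}
Suppose that $5\gamma w^s\le a\le Lw^\beta/20$. Let $f$ be a sum of $k\ge1$ terms $\pm g_B$ on disjoint intervals $B\subseteq[0,1]$ of length $w$. Then $f\in\cG_\beta(\gamma,kw/6)$.
\end{lemma}
\begin{proof}
With $t=|x-y|/w$ we have
\[
|f(x)-f(y)|\le\pi a\min\{1,t\},\qquad |f'(x)-f'(y)|\le2\pi^2(a/w)\min\{1,t\}.
\]
Since $\min\{1,t\}\le t^{\beta-s}$ and $2\pi^2<20$, we get $f\in\Sigma(\beta,L)$.

If $s=1$, then $f'\le-\pi a/(2w)\le-\gamma$ on a third of each $B$. Let $s=0$. We have $g_B\ge3a/4$ on the middle third of $B$, and $g_B\le a/4$ on its first and last sixths. Since $a/2>2\gamma$, a nondecreasing function differs from $\pm g_B$ by more than $\gamma$ throughout one of these three intervals.
\end{proof}

\subsection{Known smoothness}
\begin{proof}[Proof of Theorem~\ref{t:lower}]
Let $w=800^{1/(\beta-s)}h$ and $a=Lw^\beta/20=5\gamma_\beta(h)w^s$. Choose $h_0$ so that $w\le1/2$. With $k=\ceil{6\epsilon/w}$ we have $kw\le6\epsilon+w\le1$. So $[0,1]$ contains at least $1/(2kw)$ disjoint intervals of length $kw$. If a test reads at most $T$ observations, then under $\P_0$ it reads at most $2kwT$ in expectation from one of these intervals.

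Let $f$ consist of $k$ bumps filling that interval. By Lemma~\ref{l:bump}, $f\in\cG_\beta(\gamma_\beta(h),\epsilon)$. If the test has level $\alpha$ and power $1-\alpha$, then Pinsker's inequality and \eqref{e:lr} give
\[
2(1-2\alpha)^2\le\KL(\P_0\|\P_f)\le kwTa^2/\sigma^2 .
\]
The claim follows, since $kwa^2\le(6\epsilon+w)a^2$ is at most a constant times $\max\{\epsilon,h\}h^{2\beta}$.
\end{proof}

\subsection{Unknown smoothness: proof of Theorem~\ref{t:price}}
For the upper bounds, apply Theorem~\ref{t:adapt} with $h=Kh_{\beta,n}$. A function in $\cG_\beta(C\Delta_{\beta,n},mh_{\beta,n})$ has $\epsilon_h(f)\ge mh_{\beta,n}$. The bound \eqref{e:adapt} is then $O(h^{-2\beta}\log n/\epsilon_h(f))=O(n/m)$, uniformly in $\beta$. Stop A-BRT after that many steps, and use Theorem~\ref{t:adapt}(ii) for the other term in $R_n(m)$ and for part (iii).

The lower bound in (iii) follows from (i) with $m=1$. It remains to prove the lower bounds in (i) and (ii). Fix a test that reads at most $T$ observations, has level $\alpha$ at $f\equiv0$, and has power at least $1-\alpha$ on $\mathcal U_n(m)$. We show that its reads must cluster at about $\log n$ scales, and that a small set of reads cannot do so at all of them. The random signs below are the classical device of Ingster \cite{Ing}, and the counting uses Calder\'on--Zygmund stopping intervals.

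\medskip\noindent\emph{Step 1: the scales.}
Choose a nondegenerate interval $[\beta',\beta'']\subseteq[\beta_1,\beta_2]$ that does not contain $1$ and has $\zeta<1/(2\beta''+1)$. Then $s$ is constant on it. Put $C_1=\max\{6,(100C/L)^{1/(\beta'-s)}\}$. Let $\mathcal W$ be the set of powers of two in $[C_1h_{\beta',n},C_1h_{\beta'',n}]$. Its cardinality $J$ is of order $\log n$.

For $w\in\mathcal W$, define $\beta$ by $w=C_1h_{\beta,n}$ and let $a=5Cw^s\Delta_{\beta,n}$. By Lemma~\ref{l:bump}, any sum of at least $m$ disjoint signed bumps of width $w$ and height $a$ belongs to $\mathcal U_n(m)$. The number
\[
n_*\coloneqq\frac{\sigma^2}{a^2w}=\frac{\sigma^2}{25C^2C_1^{2s+1}}\cdot\frac n{\log n}
\]
does not depend on $w$. Let $\nu$ be the random measure with mass $1/n_*$ at each design point that is read. Its total mass is $\|\nu\|\le T/n_*$. For an interval $B$ write $r_B=\nu(B)/|B|$. For dyadic $B$ of length $w$ define
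\[
S_B=\frac1{\sigma^2}\sum_{i\text{ read}}g_B(x_i)Y_i,\qquad
v_B=\frac1{\sigma^2}\sum_{i\text{ read}}g_B(x_i)^2\le r_B .
\]
Under $\P_0$, as reading proceeds, $S_B$ has conditionally centred Gaussian increments whose variances add up to $v_B$. Hence
\begin{equation}\label{e:mart}
S_B^2-v_B,\qquad S_B^4-6S_B^2v_B+3v_B^2,\qquad \exp(yS_B-y^2v_B/2)\quad(y\in\R)
\end{equation}
are martingales. All stopping times below are bounded by $n$.

\medskip\noindent\emph{Step 2: a stopping argument.}
Let $\theta=(1-2\alpha)/2$, and let $M$ be a power of two, specified below. For $w\in\mathcal W$, a \emph{window} is a dyadic interval $A$ of length $Mw$, and its \emph{blocks} are its $M$ dyadic subintervals $B$ of length $w$. We shall have $M\lesssim m(\log n)^4$, so that $Mw\le1$ for large $n$.

For each window $A$ we shall construct a prior, with mixture law $\P_A$, and a function $V_A$ of the set of positions read. This function is nondecreasing under inclusion and vanishes on the empty set. They will satisfy two conditions:
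\begin{enumerate}[label=(\Alph*)]
\item The prior gives $\mathcal U_n(m)$ probability at least $1-\theta$.
\item Every algorithm satisfies $\KL(\P_0\|\P_A)\le\E_0V_A+\theta^2/4$.
\end{enumerate}
By (A), our test rejects under $\P_A$ with probability at least $1-\alpha-\theta=\alpha+\theta$. Modify it so that it stops and rejects instead of making any read that would raise $V_A$ above $\theta^2/4$. This does not lower the rejection probability under $\P_A$. Under $\P_0$ the rejection probability becomes at most $\alpha+\P_0(V_A>\theta^2/4)$, where $V_A$ refers to the original test. By (B) and Pinsker's inequality, the two rejection probabilities of the modified test differ by at most $\theta/2$. Thus $\P_0(V_A>\theta^2/4)\ge\theta/2$, and so $\E_0\min\{1,V_A\}\ge\theta^3/8$. Summing over the windows of all widths gives
\begin{equation}\label{e:need}
\E_0Z\ge\frac{J\theta^3}8,\qquad\text{where}\quad Z=\sum_{w\in\mathcal W}\ \sum_{|A|=Mw}|A|\min\{1,V_A\}.
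\end{equation}

To bound $Z$ from above, let $\mathcal Q(t)$ be the family of maximal dyadic intervals $Q$ with $r_Q>t$, for $t>0$. These are disjoint, and
\begin{equation}\label{e:cz}
\sum_{Q\in\mathcal Q(t)}|Q|\le\|\nu\|/t .
\end{equation}
Call a window \emph{covered} if it lies in a member of $\mathcal Q(t)$. By \eqref{e:cz}, covered windows contribute at most $J\|\nu\|/t$ to $Z$. If $A$ is not covered, every block $B\subseteq A$ with $r_B>t$ lies in some $Q\in\mathcal Q(t)$ with $Q\subsetneq A$.

\medskip\noindent\emph{Step 3: the case $m\ge(\log n)^2$.}
Take $M\in[m,2m)$. The prior is the law of $\sum_{B\subseteq A}\pm g_B$ with independent fair signs, so (A) holds. By \eqref{e:lr},
\[
\frac{d\P_A}{d\P_0}=\prod_{B\subseteq A}e^{-v_B/2}\cosh S_B .
\]
By \eqref{e:mart}, $\E_0S_B^2=\E_0v_B$ and $\E_0S_B^4\le6\E_0(S_B^2v_B)$. The Cauchy--Schwarz inequality then gives $\E_0S_B^4\le36\E_0v_B^2$. Since $\log\cosh x\ge x^2/2-x^4/12$,
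\[
\KL(\P_0\|\P_A)\le\frac1{12}\sum_{B\subseteq A}\E_0S_B^4\le3\,\E_0\sum_{B\subseteq A}r_B^2 .
\]
So (B) holds with $V_A=3\sum_{B\subseteq A}r_B^2$.

Use $\mathcal Q(t)$ with $t=M^{-1/2}$, and let $A$ be a window that is not covered. Its blocks with $r_B\le t$ contribute at most $t\nu(A)/w$ to $\sum_Br_B^2$. The blocks inside a given $Q$ contribute at most $\nu(Q)^2/w^2$. Therefore
\[
|A|\min\{1,V_A\}\le3\sqrt M\,\nu(A)+3M\sum_{Q\in\mathcal Q(t),\ Q\subseteq A}\min\{w,\nu(Q)^2/w\}.
\]
For $x>0$, the sum of $\min\{w,x^2/w\}$ over all powers of two $w$ is at most $4x$. Adding the covered windows, we obtain
\[
Z\le(4J\sqrt M+12M)\|\nu\|\lesssim m\,T/n_*,
\]
because $J\lesssim\log n\le\sqrt m$. Now \eqref{e:need} gives $T\gtrsim n_*J/m\asymp n/m$, as required.

\medskip\noindent\emph{Step 4: the case $m\le(\log n)^2$.}
For a parameter $q\ge1$ put
\[
p=(\log n)^{-4},\qquad t=q^{-2}\log\log n,\qquad \Gamma=(\log n)^{4/q}.
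\]
Choose $M$ with $pM\in[4m/\theta,8m/\theta)$. The prior places $g_B$ on each block $B\subseteq A$ independently with probability $p$. By Chebyshev's inequality, there are fewer than $pM/2$ bumps with probability at most $4/(pM)\le\theta$. As $pM/2\ge m$, (A) holds.

Let $\Lambda_B=\exp(S_B-v_B/2)$ and $X_B=p(\Lambda_B-1)$. Then $d\P_A/d\P_0=\prod_B(1+X_B)$, with $\E_0X_B=0$ and $X_B\ge-1/2$. Since $x-\log(1+x)\le\min\{x^2,|x|\}$ for $x\ge-1/2$,
\[
\KL(\P_0\|\P_A)\le\sum_{B\subseteq A}\E_0\min\{X_B^2,|X_B|\}.
\]
Let $\Lambda_B'$ be the value of $\Lambda_B$ just before the read that raises $r_B$ above $t$, or its final value if there is no such read. The position of a read is chosen before its value is seen. Optional stopping in \eqref{e:mart} therefore gives
\[
\E_0[\Lambda_B;\,r_B>t]=\E_0[\Lambda'_B;\,r_B>t],\qquad
\E_0(\Lambda_B')^y\le e^{y(y-1)t/2}\quad(y\ge1).
\]
On $\{r_B\le t\}$ we have $\Lambda_B=\Lambda_B'$, and we use the bound $X_B^2$. On $\{r_B>t\}$ we use $|X_B|\le p(1+\Lambda_B)$, followed by $\Lambda_B'\le\Gamma+\Gamma^{-q}(\Lambda_B')^{q+1}$. This yields
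\begin{align*}
\E_0\min\{X_B^2,|X_B|\}
&\le p^2e^t+2p\Gamma\,\P_0(r_B>t)+p\,\Gamma^{-q}e^{q(q+1)t/2}\\
&\le2p\Gamma\,\P_0(r_B>t)+2p(\log n)^{-3},
\end{align*}
since $t\le q(q+1)t/2\le\log\log n$. We have $2pM(\log n)^{-3}\le16/(\theta\log n)\le\theta^2/4$ for large $n$. Thus (B) holds with
\[
V_A=2p\Gamma\cdot\#\{\text{blocks }B\subseteq A\text{ with }r_B>t\}.
\]

If $A$ is not covered with respect to $\mathcal Q(t)$, then
\[
|A|V_A\le2pM\Gamma\sum_{Q\in\mathcal Q(t),\ Q\subsetneq A,\ |Q|\ge w}|Q| .
\]
A given $Q$ appears only for widths with $w\le|Q|<Mw$, and there are at most $\log_2M\lesssim\log\log n$ of these. By \eqref{e:cz},
\[
Z\le(J+2pM\Gamma\log_2M)\frac{\|\nu\|}t\lesssim(\log n+m\Gamma\log\log n)\frac T{n_*t}.
\]
Together with \eqref{e:need} this shows, uniformly in $q\ge1$, that
\[
T\gtrsim\frac{n\log\log n}{q^2\log n}\,\min\Bigl\{1,\ \frac{(\log n)^{1-4/q}}{m\log\log n}\Bigr\}.
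\]
If $m\le(\log n)^{1-\eta}$, take $q=8/\eta$. The minimum equals one for large $n$, so $T\gtrsim R_n(m)$. For the other values of $m$, take $q=\log\log n$. Then $(\log n)^{4/q}=e^4$, and $T\gtrsim R_n(m)/(\log\log n)^2$. \qed

\end{document}
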